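\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}

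\begin{document}

\title{A short proof of asymptotic stability for a ground state weakly interacting with a non-trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuccagna and Maeda on the asymptotic stability of moving ground states of the 3D NLS, with internal modes, in weak interaction with a non-trapping potential. A polynomial profile and a fixed linear orthogonality condition take the place of the Darboux and Birkhoff normal forms. The damping of the internal modes is read off from an energy balance. One comparison between two Duhamel operators takes the place of the dispersive theory of charge transfer models.
\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq:lab}
\im w_t=-\Delta w+\gamma V(x)w+\beta(|w|^2)w,\qquad (t,x)\in\R\times\R^3,
\end{equation}
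in the setting of Cuccagna and Maeda \cite{CM1}, whose numbering of the hypotheses we keep. The first three concern the coefficients.
\begin{itemize}
\item[(H1)] $V$ is a real Schwartz function and $0<\gamma\le\gamma_0$. The operator $-\Delta+\gamma_0V$ has no eigenvalue, and it annihilates no nonzero smooth function of size $O(|x|^{-1})$.
\item[(H2)] $\beta:\R\to\R$ is smooth and vanishes at $0$.
\item[(H3)] For some $p\in(1,5)$ and all $k\ge0$ we have $|\partial_s^k[\beta(s^2)]|\le C_k|s|^{p-k-1}$ on $|s|\ge1$.
\end{itemize}
The next three provide a branch of orbitally stable ground states for $\gamma=0$.
\begin{itemize}
\item[(H4)] For $\omega$ in an open interval $\mathcal O\subset(0,\infty)$, the equation $-\Delta\phi+\omega\phi+\beta(\phi^2)\phi=0$ has a positive radial solution $\phi_\omega$, and $\omega\mapsto\phi_\omega$ is smooth with values in the Schwartz space $\cS$.
\item[(H5)] $\omega\mapsto\|\phi_\omega\|_{L^2}^2$ has positive derivative.
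\item[(H6)] $L_+=-\Delta+\omega+\beta(\phi_\omega^2)+2\beta'(\phi_\omega^2)\phi_\omega^2$ has exactly one negative eigenvalue, and the $\partial_{x_l}\phi_\omega$ span its kernel.
\end{itemize}
To follow a ground state of velocity $\bv$, put $u(t,x)=e^{-\frac\im2\bv\cdot x-\frac\im4|\bv|^2t}w(t,x+\bv t)$. Then \eqref{eq:lab} becomes
\begin{equation}\label{eq:NLS}
\im\dot u=-\Delta u+\gamma V(x+\bv t)u+\beta(|u|^2)u,\qquad u(0)=u_0 .
\end{equation}

\subsection{Statement of the main result}

The remaining hypotheses involve the linearization $\cH_\omega$ at $\phi_\omega$, defined in Sect.~\ref{sec:lin}.
\begin{itemize}
\item[(H7)] The eigenvalues of $\cH_\omega$ are $0$ and $\pm\e_j(\omega)$, where $0<\e_1(\omega)\le\dots\le\e_n(\omega)$ are listed with multiplicity. Neither $n$ nor the multiplicities depend on $\omega$. There are integers $N_j\ge1$ with $N_j\e_j(\omega)<\omega<(N_j+1)\e_j(\omega)$. We write $N=N_1$.
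\item[(H8)] $\mu\cdot\e(\omega)\ne\omega$ for all $\mu\in\Z^n$ with $|\mu|:=\sum|\mu_j|\le2N+3$.
\item[(H9)] The distinct values among the $\e_j(\omega)$ satisfy no nontrivial integer relation with coefficients $\mu$ such that $|\mu|\le2N+3$.
\item[(H10)] $\cH_\omega$ has no resonance at the thresholds $\pm\omega$, in the sense of \cite{CPV}.
\item[(H11)] The Fermi Golden Rule \eqref{eq:H11} holds at the frequency $\omega_1$ below.
\end{itemize}

\begin{theorem}[Cuccagna--Maeda \cite{CM1}]\label{thm:main}
Fix $\omega_1\in\mathcal O$, $M_0>1$ and $\delta_0\in(0,\pi/2)$, and assume {\rm(H1)--(H11)}. There are $\epsilon_0,C>0$, depending only on $M_0,\omega_1,\delta_0$ and on $\beta,V,\gamma_0$, with the following property. Let $|\bv|>M_0^{-1}$, $y_0\in\R^3$ and $u_0\in H^2$. Suppose that
\[
\epsilon:=\inf_{\theta\in\R}\|u_0-e^{\im\theta}\phi_{\omega_1}(\cdot-y_0)\|_{H^1}
+\gamma\sup_{\operatorname{dist}_{S^2}(\hat e,\bv/|\bv|)\le\delta_0}\int_0^\infty\frac{dt}{1+\big||\bv|\hat et+y_0\big|^2}
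\]
is less than $\epsilon_0$. Then the solution of \eqref{eq:NLS} exists for all $t\ge0$, and
\begin{equation}\label{eq:ansatz}
u(t,x)=e^{\im(\frac12v(t)\cdot x+\vartheta(t))}\phi_{\omega(t)}(x-y(t))+A(t,x)+\tilde r(t,x)
\end{equation}
with $C^1$ functions $\omega,v,\vartheta,y$. Here $A(t)\in\cS$, $\|A(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\[
\|\tilde r\|_{L^p(\R_+,W^{1,q})}\le C\epsilon\quad\text{whenever }\ \tfrac2p+\tfrac3q=\tfrac32,\ \ 2\le q\le6 .
\]
The pair $(\omega(t),v(t))$ has a limit $(\omega_+,v_+)$. There are $\theta\in C^1(\R_+,\R)$ and $h_+\in H^1$ such that $\|h_+\|_{H^1}+|\omega_+-\omega_1|+|v_+|\le C\epsilon$ and
\begin{equation}\label{eq:scatt}
\lim_{t\to\infty}\big\|u(t)-e^{\im\theta(t)+\frac\im2v_+\cdot x}\phi_{\omega_+}(\cdot-y(t))-e^{\im t\Delta}h_+\big\|_{H^1}=0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CM1} the datum is Schwartz, and (H1) is stated with $\gamma_0=\gamma<M_0$. The constants there depend tacitly on the operator in (H1), through its dispersive estimate. The parameter $\gamma_0$ makes this dependence explicit and shows the uniformity as $\gamma\to0$. Our formula for (H11) is more explicit than that of \cite{CM1}. Sect.~\ref{sec:same} shows that the two define the same function.
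\end{remark}

The original proof has two long parts. One extends the normal forms of \cite{Cu2,Cu3,Bam} to coordinates that depend on the momentum, which \eqref{eq:NLS} does not conserve. The other combines the theory of charge transfer models \cite{RSS} with estimates of Beceanu \cite{Be}. Further Strichartz estimates for such models are in \cite{Ch,DSY1}. Other regimes of soliton--potential interaction are treated in \cite{CM2,DSY2,BLM}.

The closest simplification known to us is \cite{CM4}, where the normal forms are removed by means of the refined profiles of \cite{CM3}. That paper has no potential, and it assumes the Fermi Golden Rule in the form of a linear independence condition. Our proof has three ingredients.

The first is a profile. Proposition~\ref{prop:profile} is a variant of the construction in \cite{CM4}, and the idea belongs to those authors. We need less from it. No symplectic orthogonality to the profile is required, of the residual or of the radiation $\eta$. We only ask that $\eta$ lie in the continuous subspace of one fixed operator.

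The second is an energy balance. Radiation damping goes back to \cite{Si,BP,SW}. Its sign was linked to orbital stability in \cite{CMi} and to the Hamiltonian structure in \cite{BC,Cu2}, and energy functionals serve to detect it in \cite{CM3,CM4}. We differentiate the action of the whole solution minus the linearized energy of $\eta$. The work done by the potential on $\eta$, which is not negligible, cancels in this difference. What remains is the work done on $\eta$ by the internal modes, and we evaluate it from the time correlations of their monomials. We do not compute the dissipative terms in the equations of the internal modes. Nor do we need decay estimates for the flow applied to outgoing resolvents.

The third is a linear estimate. We follow the scheme of \cite{Be}, which compares Duhamel operators between weighted spaces, but we put the moving potential into the reference propagator. This propagator is a Galilean transform of $e^{-\im t(-\Delta+\gamma V)}$, so its estimates are known. Near the soliton it is close to the free one. A single lemma then handles the drift, the phase and the potential. It rests on the classical smoothing by the Galilean vector field \cite{Je}.

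Apart from textbook material, we import only the local Cauchy theory, the facts (F1)--(F3) of Sect.~\ref{sec:lin}, the decay estimate of \cite{JSS} and the endpoint Strichartz estimates \cite{KT}. The proof uses no result of \cite{CM1}.

\section{Set up}

We identify the target $\C$ of $u$ with $\R^2$, so that multiplication by $-\im$ becomes $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. From now on $\im$ refers to the complexification $\C^2$ of $\R^2$. We call $\R^2$-valued functions \emph{real}, and $\phi_\omega$ stands for $(\phi_\omega,0)$. We set
\[
(f,h)=\int f\cdot\bar h\,dx,\qquad \|f\|_{H^{k,s}}=\|\jb x^s(1-\Delta)^{k/2}f\|_{L^2},\qquad L^{2,s}=H^{0,s}.
\]
The symbol $O_\cS(c)$ denotes a function whose Schwartz seminorms are all $O(c)$. Implicit constants depend only on the quantities allowed in Theorem~\ref{thm:main}.

Let $g(u)=\beta(|u|^2)u$. By (H2)--(H3),
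\begin{equation}\label{eq:g}
|g^{(k)}(u)|\lesssim|u|^{3-k}+|u|^{5-k},\qquad 0\le k\le3 .
\end{equation}
Let $E$ be the energy without potential, so that $\nabla E(u)=-\Delta u+g(u)$. Charge and momenta are $\Pi_l(u)=\frac12(\Diamond_lu,u)$, where $\Diamond_0=1$ and $\Diamond_l=-J\partial_{x_l}$ for $l=1,2,3$. For $\tau=(\tau_0,y)\in\R^4$ we have $e^{J\tau\cdot\Diamond}u=e^{J\tau_0}u(\cdot+y)$. This group preserves $E$ and $\Pi$.

For $u_0\in H^2$ there is a unique solution $u\in C_tH^2\cap C^1_tL^2$ of \eqref{eq:NLS}, and it continues as long as its $H^1$ norm stays bounded (\cite[Ch.~4--5]{Caz}, applied to \eqref{eq:lab}). This regularity justifies the time differentiations below.

\subsection{The linearization}\label{sec:lin}

We label the solitons by $\lambda=(\omega+\frac14|v|^2,v)\in\R^4$ and set $\varphi_\lambda=e^{-\frac12Jv\cdot x}\phi_\omega$. Then
\begin{equation}\label{eq:sol}
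\nabla E(\varphi_\lambda)+\lambda\cdot\Diamond\varphi_\lambda=0,\qquad
\Pi(\varphi_\lambda)=\tfrac12\|\phi_\omega\|^2_{L^2}\,(1,-\tfrac v2).
\end{equation}
By (H5), $\lambda\mapsto\Pi(\varphi_\lambda)$ is a local diffeomorphism. Define
\[
L_\lambda=-\Delta+\lambda\cdot\Diamond+g'(\varphi_\lambda),\qquad \cL_\lambda=JL_\lambda,\qquad \cH_\lambda=\im\cL_\lambda,\qquad \cH_\omega=\cH_{(\omega,0)} .
\]
The operator $\cH_\lambda$ is conjugate to $\cH_\omega$ by $e^{-\frac12Jv\cdot x}$. Its essential spectrum is $\R\setminus(-\omega,\omega)$, and it is symmetric for the form $(L_\lambda\cdot,\cdot)$.

Put $\lambda_*=(\omega_1,0)$. We write $\phi,L,\cL,\cH,\e_j$ for the objects at $\lambda_*$. Let $P_d$ be the Riesz projection onto the discrete spectrum of $\cH$, and let $P_c=1-P_d$. We use three known facts.
\begin{itemize}
\item[(F1)] The eight functions $J\Diamond_l\varphi_\lambda$, $\partial_{\lambda_l}\varphi_\lambda$ form a basis of the generalized kernel of $\cH_\lambda$, and $L_\lambda J\Diamond_l\varphi_\lambda=0$; see \cite{W1,CPV}.
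\item[(F2)] The nonzero eigenvalues of $\cH_\lambda$ are semisimple, and $(L_\lambda\cdot,\cdot)$ is positive definite on their eigenspaces. This is the standard consequence of the inequality $L_{(\omega,0)}\ge0$ on $\phi_\omega^\perp$, which holds by (H5)--(H6); see \cite{W2,CPV}.
\item[(F3)] By (H7) and (H10), $e^{t\cL}P_c$ is uniformly bounded on $L^2$, and its norm from $L^1$ to $L^\infty$ is $O(|t|^{-3/2})$; see \cite{Cu1,CPV}. Hence
\begin{equation}\label{eq:decay}
\|e^{t\cL}P_c\|_{L^{2,2}\to L^{2,-2}}\lesssim\jb t^{-3/2},\qquad t\in\R .
\end{equation}
\end{itemize}

For $\zeta$ outside the essential spectrum, $\cH_\lambda-\zeta:H^{k+2,s}\to H^{k,s}$ is an invertible constant coefficient operator plus a compact one, and its kernel lies in $\cS$. So resolvents, Riesz projections and reduced resolvents act on $\cS$ and depend smoothly on $\lambda$. Also, $P_d$ has a Schwartz integral kernel.

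By (H7) the eigenvalues do not split. Thus, near $\lambda_*$, there are smooth eigenvalues $\e_j(\lambda)$ and smooth bases of eigenfunctions $\xi_j(\lambda)\in\cS$, with $\cL_\lambda\xi_j(\lambda)=-\im\e_j(\lambda)\xi_j(\lambda)$. By (F2) we can normalize $\xi_j=\xi_j(\lambda_*)$ so that $(L\xi_j,\xi_k)=\e_j\delta_{jk}$. Different spectral subspaces are $L$-orthogonal, and $\cL^*\Diamond_l\phi=0$. Therefore, for $\eta\in\Ran P_c$,
\begin{equation}\label{eq:orth}
(L\xi_j,\bar\xi_k)=(L\xi_j,\eta)=0,\qquad (\Diamond_l\phi,\xi_j)=(\Diamond_l\phi,\eta)=0 .
\end{equation}

\subsection{Resonant indices and hypothesis (H11)}\label{sec:H11}

By (H7)--(H9), for $\alpha\in\N_0^n$,
\begin{equation}\label{eq:nonres}
\e\cdot\alpha\ne\omega_1,\qquad\text{and}\qquad \e\cdot\alpha\ne\e_j\ \text{ for all $j$ if }|\alpha|\ge2 .
\end{equation}
Let $\cA$ be the set of minimal elements, for the componentwise order, of $\{\alpha:\e\cdot\alpha>\omega_1\}$. They satisfy $2\le|\alpha|\le N+1$. For $z\in\C^n$ set
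\[
\rho(z)=\sum_{\alpha\in\cA}|z^\alpha| .
\]
For $m=(\mu,\nu)\in\N_0^{2n}$ write $z^m=z^\mu\bar z^\nu$, $\bar m=(\nu,\mu)$ and $\Lambda_m=\e\cdot(\mu-\nu)$. Put
\[
\cN=\{m:\e\cdot(\mu+\nu)<\omega_1\},\qquad \cM=\{m:\mu+\nu\in\cA\}.
\]
For $|z|\le1$ we have $|z|^{N+1}\lesssim\rho(z)$, and $|z^m|\le|z|\rho(z)$ if $m\notin\cN\cup\cM$. Moreover $|\Lambda_m|<\omega_1$ for all $m\in\cN\cup\cM$, except for the indices $(\alpha,0)$ and $(0,\alpha)$ with $\alpha\in\cA$.

We define Schwartz functions $\psi_\alpha$ and $G_\alpha$ by recursion. Let $\psi_\alpha=\xi_j$ when $\alpha$ is the $j$-th unit vector. For $|\alpha|\ge2$ let
\begin{equation}\label{eq:rec}
\begin{aligned}
G_\alpha&=J\sum_{k\ge2}\frac1{k!}\sum_{\substack{\alpha^1+\dots+\alpha^k=\alpha\\ \alpha^1,\dots,\alpha^k\ne0}}g^{(k)}(\phi)[\psi_{\alpha^1},\dots,\psi_{\alpha^k}],\\
\psi_\alpha&=-(\cL+\im\,\e\cdot\alpha)^{-1}G_\alpha\qquad\text{if }\e\cdot\alpha<\omega_1,
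\end{aligned}
\end{equation}
where $g^{(k)}(\phi)$ is extended complex multilinearly. The inverse exists by \eqref{eq:nonres}. This defines $G_\alpha$ for all $\alpha\in\cA$.

For $\Lambda\in\R$ and $f\in H^{2,2}$ set
\[
\Gamma_\Lambda(f)=\int_\R e^{\im\Lambda t}\,(e^{t\cL}P_cf,LP_cf)\,dt .
\]
The integral converges by \eqref{eq:decay}. Since $e^{t\cL}$ preserves $(\cdot,L\cdot)$, this is a Hermitian form, equal to twice the real part of the integral over $t>0$. Clearly $\Gamma_{-\Lambda}(\bar f)=\Gamma_\Lambda(f)$. If one argument of the form is $(\cL+\im\Lambda)\psi$, the integrand is a time derivative. Hence
\begin{equation}\label{eq:shell}
\Gamma_\Lambda\big(f+(\cL+\im\Lambda)\psi\big)=\Gamma_\Lambda(f)\qquad\text{for }\psi\in H^{4,2}.
\end{equation}
In particular $\Gamma_\Lambda$ vanishes on $\cS$ when $|\Lambda|<\omega_1$, because $\cL+\im\Lambda$ is then invertible on $P_c\cS$. We can now state the last hypothesis.
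\begin{itemize}
\item[(H11)] There is $c>0$ such that, for all $z\in\C^n$,
\begin{equation}\label{eq:H11}
\Gamma(z):=\sum_{\Lambda>\omega_1}\Gamma_\Lambda\Big(\sum_{\alpha\in\cA,\ \e\cdot\alpha=\Lambda}z^\alpha G_\alpha\Big)\ \ge\ c\sum_{\alpha\in\cA}|z^\alpha|^2 .
\end{equation}
\end{itemize}

\section{Profile and coordinates}

\subsection{The profile}

For a function $\Phi$ of $z$ and a vector $Z\in\C^n$, write $d_z\Phi\,Z=\sum_j(Z_j\partial_{z_j}\Phi+\bar Z_j\partial_{\bar z_j}\Phi)$.

\begin{proposition}\label{prop:profile}
There are polynomials in $(z,\bar z)$, with coefficients smooth in $\lambda$ near $\lambda_*$,
\begin{gather*}
\Phi=\varphi_\lambda+\sum_j\big(z_j\xi_j(\lambda)+\bar z_j\bar\xi_j(\lambda)\big)+O_\cS(|z|^2)\in\cS(\R^3,\R^2),\\
\Theta=\lambda+O(|z|^2)\in\R^4,\qquad Y=O(|z|^2)\in\R^4,\qquad Z_j=-\im\e_j(\lambda)z_j+O(|z|^2)\in\C,
\end{gather*}
with the following properties.
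\begin{itemize}
\item[(1)] Every nonlinear monomial $z^\mu\bar z^\nu$ of $Z_j$ has $\e\cdot(\mu-\nu)=\e_j$ and $\nu\ne0$.
\item[(2)] The residual $R:=J(\nabla E(\Phi)+\Theta\cdot\Diamond\Phi)-Y\cdot\partial_\lambda\Phi-d_z\Phi\,Z$ satisfies
\begin{equation}\label{eq:R}
R=\sum_{m\in\cM}z^mR_m+O_\cS\big((|z|+|\lambda-\lambda_*|)\rho(z)\big),
\end{equation}
where $R_m=\overline{R_{\bar m}}\in\cS$, and $R_{(\alpha,0)}=G_\alpha$ for $\alpha\in\cA$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with the terms displayed in the statement. Then $R=O_\cS(|z|^2)$. Let $k\ge2$, and suppose that the Taylor series of $R$ in $(z,\bar z)$ has no monomial $z^m$ with $m\in\cN$ and $|m|<k$. For all $m\in\cN$ with $|m|=k$, add $z^m\Phi_m$, $z^m\Theta_m$, $z^mY_m$, $z^mZ_{jm}$ to $\Phi,\Theta,Y,Z_j$. Apart from terms of degree greater than $k$, this changes only the coefficients of these $z^m$ in $R$, by
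\begin{equation}\label{eq:hom}
\begin{aligned}
(\cL_\lambda+\im\Lambda_m(\lambda))\Phi_m&+\Theta_m\cdot J\Diamond\varphi_\lambda-Y_m\cdot\partial_\lambda\varphi_\lambda\\
&-\sum_j\big(Z_{jm}\xi_j(\lambda)+\overline{Z_{j\bar m}}\,\bar\xi_j(\lambda)\big).
\end{aligned}
\end{equation}
Here $\Lambda_m(\lambda)=\e(\lambda)\cdot(\mu-\nu)$. We allow $\Theta_m,Y_m\ne0$ only if $\Lambda_m=0$, and $Z_{jm}\ne0$ only if $\Lambda_m=\e_j$.

Recall that $|\Lambda_m|<\omega_1$. Let $P$ be the Riesz projection of $\cH_\lambda$ for a small fixed disc centered at $\Lambda_m$; it may be zero. By (F1)--(F2), the terms of \eqref{eq:hom} after the first parametrize $\Ran P$ bijectively. On $\ker P$ the operator $\cL_\lambda+\im\Lambda_m(\lambda)$ is invertible. So there is exactly one choice with $P\Phi_m=0$ that cancels the coefficient of $z^m$. It is smooth in $\lambda$. By uniqueness the choices for $m$ and $\bar m$ are conjugate, so $\Phi,\Theta,Y$ stay real.

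After the step $k=N$, no monomial from $\cN$ is left in $R$. Taylor's formula of order $N+1$ gives \eqref{eq:R}, with $R_m$ the coefficient at $\lambda_*$. Claim (1) follows from the construction and \eqref{eq:nonres}.

Finally, set $\lambda=\lambda_*$ and delete all monomials that contain some $\bar z_j$. Then $\Theta,Y,Z_j,\bar Z_j$ reduce to $\lambda_*,0,-\im\e_jz_j,0$. For $|\alpha|\ge2$, the coefficient of $z^\alpha$ in $R$ is therefore $(\cL+\im\,\e\cdot\alpha)\Phi_{(\alpha,0)}$ plus the sum in \eqref{eq:rec}, formed with the coefficients of $\Phi$. By induction, $\Phi_{(\alpha,0)}=\psi_\alpha$ when $0<\e\cdot\alpha<\omega_1$. For $\alpha\in\cA$ we have $\Phi_{(\alpha,0)}=0$, so $R_{(\alpha,0)}=G_\alpha$.
\end{proof}

\subsection{Formulation of the system}

We decompose the solution as
\begin{equation}\label{eq:dec}
\tilde u:=e^{J\tau\cdot\Diamond}u=\Phi(\lambda,z)+\eta,\qquad P_d\eta=0,\qquad \tau=(\tau_0,y).
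\end{equation}
To see that this is possible, let
\[
\cD(\lambda,z)(\tau',\lambda',z')=\tau'\cdot J\Diamond\Phi-\lambda'\cdot\partial_\lambda\Phi-d_z\Phi\,z' .
\]
By (F1)--(F2), $\cD(\lambda_*,0)$ is an isomorphism onto the real functions in $\Ran P_d$. The map $(u,\tau,\lambda,z)\mapsto P_d(e^{J\tau\cdot\Diamond}u-\Phi(\lambda,z))$ is smooth for $u\in L^2$. At $(\phi,0,\lambda_*,0)$ its differential in $(\tau,\lambda,z)$ is $\cD(\lambda_*,0)$. So the implicit function theorem gives \eqref{eq:dec}, with parameters that are $C^1$ in $t$, as long as $u(t)$ is close to the orbit of $\phi$. It also gives
\begin{equation}\label{eq:init}
|y(0)-y_0|+|\lambda(0)-\lambda_*|+|z(0)|+\|\eta(0)\|_{H^1}\lesssim\epsilon .
\end{equation}
Set
\begin{gather*}
D(t)=y(t)+\bv t,\qquad V_t=\gamma V(\cdot+D(t)),\qquad \kappa(t)=\gamma\jb{D(t)}^{-2},\\
b=\dot\tau-\lambda_*,\qquad \bd=(\dot\tau-\Theta,\ \dot\lambda-Y,\ \dot z-Z).
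\end{gather*}
Since $\jb D\lesssim\jb x\jb{x+D}$, we have
\begin{equation}\label{eq:V}
|V_t|+|\nabla V_t|\lesssim\kappa\jb x^2,\qquad \|V_t\|_{W^{1,3/2}\cap W^{1,\infty}}\lesssim1 .
\end{equation}
Equation \eqref{eq:NLS} reads
\begin{equation}\label{eq:ut}
\partial_t\tilde u=J\big(\nabla E(\tilde u)+\dot\tau\cdot\Diamond\tilde u+V_t\tilde u\big).
\end{equation}
With $K=g(\Phi+\eta)-g(\Phi)-g'(\phi)\eta$, this is the same as
\begin{equation}\label{eq:eta0}
\dot\eta=\cL\eta+J(b\cdot\Diamond+V_t)\eta+R+\cD\bd+JV_t\Phi+JK .
\end{equation}
Taking time norms over $[0,T]$ and writing $\rho=\rho(z(t))$, define
\[
X(T)=\epsilon+\|\lambda-\lambda_*\|_{L^\infty}+\|z\|_{L^\infty}+\|\eta\|_{L^\infty H^1\cap L^2W^{1,6}}+\|\rho\|_{L^2}+\|\kappa\|_{L^1}.
\]

\begin{theorem}\label{thm:bounds}
For $\epsilon_0$ small, $u$ and the decomposition \eqref{eq:dec} exist on $[0,\infty)$, and $X(\infty)\lesssim\epsilon$.
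\end{theorem}

This follows from an a priori estimate.

\begin{proposition}\label{prop:boot}
There are $\delta_1,C_1>0$ such that, if \eqref{eq:dec} holds on $[0,T]$ and $X(T)\le\delta_1$, then $X(T)\le C_1\epsilon$.
\end{proposition}

Indeed, $X(T)$ is continuous in $T$, and $X(0)\lesssim\epsilon$ by \eqref{eq:init}. For $\epsilon_0$ small, the proposition thus keeps $X(T)\le C_1\epsilon$ on the whole interval where \eqref{eq:dec} is defined. There $u$ stays within $O(\epsilon)$ of the orbit of $\phi$ in $H^1$. So neither the solution nor the decomposition can break down in finite time.

\section{Proof of Proposition \ref{prop:boot}}

We write $X=X(T)$ and assume that $X$ is small. The symbol $o(1)$ denotes a quantity that tends to $0$ with $X$, uniformly in $T,\bv,y_0,\gamma,u_0$. Our goal is
\begin{equation}\label{eq:goal}
X^2\lesssim\epsilon X+o(1)X^2 .
\end{equation}

\subsection{The modulation parameters}

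By \eqref{eq:g} and Taylor's formula, $|K|\lesssim a|\eta|$ and $|\nabla K|\lesssim a(|\eta|+|\nabla\eta|)$, where
\[
a=\jb x^{-3}(X+|\eta|)+|\eta|^2+|\eta|^4 .
\]
Sobolev embedding gives $\|a\|_{L^{3/2}}\lesssim X$. Hence
\begin{equation}\label{eq:K}
\|K\|_{L^{6/5}}\lesssim X\|\eta\|_{L^6},\qquad \|K\|_{W^{1,6/5}}\lesssim X\|\eta\|_{W^{1,6}} .
\end{equation}

\begin{lemma}\label{lem:mod}
On $[0,T]$ we have
\begin{gather}
|\bd|\lesssim\rho+\kappa+X\|\eta\|_{L^6},\qquad |b|\lesssim X+\kappa,\label{eq:d}\\
\|\kappa\|_{L^1}\lesssim\epsilon,\label{eq:kappa}\\
\|\tfrac d{dt}\Pi(u)\|_{L^1}+\|\lambda-\lambda_*\|_{L^\infty}\lesssim\epsilon+X^2 .\label{eq:lambda}
\end{gather}
\end{lemma}

\begin{proof}
Apply $P_d$ to \eqref{eq:eta0}. The terms $\dot\eta$ and $\cL\eta$ disappear, and $\|P_d\cD\bd\|_{L^2}\gtrsim|\bd|$. By \eqref{eq:R}, \eqref{eq:V} and \eqref{eq:K},
\[
|\bd|\lesssim\rho+\kappa+(X+|b|)\|\eta\|_{L^6}.
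\]
Since $|b|\lesssim X+|\bd|$ and $\|\eta\|_{L^6}\lesssim X$, we get \eqref{eq:d}. In particular
\begin{equation}\label{eq:drift}
\int_s^t(|b|+\kappa)\,dt'\lesssim X(1+t-s),\qquad 0\le s\le t\le T .
\end{equation}

We turn to \eqref{eq:kappa}. For $X$ small, \eqref{eq:drift} and $|\bv|>M_0^{-1}$ give
\[
|y(t)-y(s)|\le1+\tfrac12|\bv|\,|t-s|\sin\delta_0 .
\]
Suppose first that $y_0\ne0$ and that the angle between $-y_0$ and $\bv$ exceeds $\delta_0$. Then $|y_0+\bv t|\ge|\bv|t\sin\delta_0$. With \eqref{eq:init} this yields $|D(t)|\ge\frac12|y_0+\bv t|-2$, so $\|\kappa\|_{L^1}\lesssim\epsilon$.

In the remaining case, the supremum defining $\epsilon$ includes a ray from $y_0$ through the origin. Hence $\epsilon\ge\pi\gamma/(2|\bv|)$. Let $t_*$ minimize $|D|$ on $[0,T]$. Then
\[
2|D(t)|\ge|D(t)-D(t_*)|\ge\tfrac12|\bv|\,|t-t_*|-1,
\]
and so $\|\kappa\|_{L^1}\lesssim\gamma/|\bv|\lesssim\epsilon$.

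For \eqref{eq:lambda}, note that $\Pi_0(u)$ is constant, while for $l=1,2,3$
\[
|\tfrac d{dt}\Pi_l(u)|=\tfrac12\Big|\int\partial_{x_l}V_t\,|\Phi+\eta|^2dx\Big|\lesssim\kappa+\|\eta\|_{L^6}^2 .
\]
This proves the first bound, and also $\Pi(u)=\Pi(\phi)+O(\epsilon+X^2)$. On the other hand, \eqref{eq:orth} gives $\Pi(u)=\Pi(\Phi+\eta)=\Pi(\varphi_\lambda)+O(X^2)$. We conclude by inverting $\lambda\mapsto\Pi(\varphi_\lambda)$.
\end{proof}

\subsection{The continuous mode}

Applying $P_c$ to \eqref{eq:eta0} gives
\begin{equation}\label{eq:eta}
\dot\eta=\cL\eta+J(b\cdot\Diamond+V_t)\eta+G+F,\qquad G=\sum_{m\in\cM}z^mP_cR_m,
\end{equation}
where
\[
F=P_c\Big(R-\sum_{m\in\cM}z^mR_m+\cD\bd+JV_t\Phi+JK\Big)-P_dJ(b\cdot\Diamond+V_t)\eta .
\]
Since $P_c\cD(\lambda_*,0)=0$, we have $P_c\cD\bd=O_\cS(X|\bd|)$. By \eqref{eq:R}, \eqref{eq:V}, \eqref{eq:K} and \eqref{eq:d}, we can therefore split $F=F_1+F_2$ with
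\[
\|F_1\|_{H^1}\lesssim\kappa,\qquad \|F_2\|_{W^{1,6/5}}\lesssim X(\rho+\|\eta\|_{W^{1,6}}).
\]
Thus
\begin{equation}\label{eq:F}
\|F\|_{L^1H^1+L^2W^{1,6/5}}\lesssim\epsilon+X^2,\qquad G=O_\cS(\rho).
\end{equation}

\begin{lemma}\label{lem:cont}
Let $\eta_{\rm lin}(t)=\int_0^te^{(t-s)\cL}G(s)\,ds$. Then
\begin{align}
\|\eta\|_{L^\infty H^1\cap L^2W^{1,6}}&\lesssim\epsilon+X^2+\|\rho\|_{L^2},\label{eq:stz}\\
\|\eta-\eta_{\rm lin}\|_{L^2L^{2,-2}}&\lesssim\epsilon+o(1)X .\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:lin}, proved in Sect.~\ref{sec:disp}. Its hypothesis is \eqref{eq:drift}. Since $P_d\eta=0$, we may replace $\cL$ in \eqref{eq:eta} by $\widetilde\cL=\cL P_c-P_d$. With \eqref{eq:init} and \eqref{eq:F}, the theorem gives \eqref{eq:close} and the part of \eqref{eq:stz} without derivatives.

The function $\partial_{x_l}\eta$ solves the same equation with $G$ replaced by $\partial_{x_l}G$ and $F$ replaced by
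\[
\partial_{x_l}F+J(\partial_{x_l}V_t)\eta+[\partial_{x_l},\widetilde\cL]\eta .
\]
The last two terms are $O(\|\eta\|_{L^2L^6})$ in $L^2L^{6/5}$, and this norm has just been estimated. A second application of the theorem completes the proof.
\end{proof}

\subsection{The work done on the radiation}

\begin{lemma}\label{lem:work}
For $0\le t\le T$,
\[
\int_0^t(\eta,LG)\,ds=\int_0^t\Gamma(z)\,ds+O(\epsilon X)+o(1)X^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:close} and \eqref{eq:F} we may replace $\eta$ by $\eta_{\rm lin}$.

We first show that each monomial of $G$ has an almost fixed frequency:
\begin{equation}\label{eq:freq}
|\tfrac d{ds}z^m+\im\Lambda_mz^m|\lesssim X(\rho+\kappa+\|\eta\|_{L^6}),\qquad m\in\cM .
\end{equation}
The difference $\dot z-Z$ contributes $O(X|\bd|)$, because $|m|\ge2$. The difference $\e(\lambda)-\e$ contributes $O(X\rho)$. A nonlinear monomial $z^{\mu'}\bar z^{\nu'}$ of $Z_j$ has $\nu'\ne0$ and $\e\cdot\mu'>\e_j$. Substituting it for a factor $z_j$ of $z^m$, or its conjugate for $\bar z_j$, gives a term of modulus $|z^{\nu'}||z^\alpha|$ with $\e\cdot\alpha>\omega_1$. This is $O(X\rho)$, and \eqref{eq:freq} follows.

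Let $\zeta_m$ equal $z^m$ on $[0,t]$ and $0$ elsewhere, so that $\|\zeta_m\|_{L^2}\lesssim X$. By \eqref{eq:freq} and $|z^m|\lesssim X^2$, the distribution $\dot\zeta_m+\im\Lambda_m\zeta_m$ on $\R$ is the sum of an $L^2$ function and a finite measure, both of norm $O(X^2)$. Integrating over $[s-\sigma,s]$ and using Young's inequality, we obtain
\begin{equation}\label{eq:shift}
\|\zeta_m(\cdot-\sigma)-e^{\im\Lambda_m\sigma}\zeta_m\|_{L^2(\R)}\lesssim X\min\{1,X\jb\sigma\},\qquad\sigma\ge0 .
\end{equation}
If $\Lambda_m\ne\Lambda_{m'}$, translate both factors of $\int\zeta_m\bar\zeta_{m'}$ by $\sigma=\pi/|\Lambda_m-\Lambda_{m'}|$. The integral is unchanged, but by \eqref{eq:shift} it changes sign up to $O(X^3)$. So
\begin{equation}\label{eq:cross}
\int\zeta_m\bar\zeta_{m'}\,ds=O(X^3)\qquad\text{if }\Lambda_m\ne\Lambda_{m'} .
\end{equation}

Put $c_{mm'}(\sigma)=(e^{\sigma\cL}P_cR_m,LP_cR_{m'})$, which is $O(\jb\sigma^{-3/2})$ by \eqref{eq:decay}. Then
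\begin{align*}
\int_0^t(\eta_{\rm lin},LG)\,ds
&=\sum_{m,m'\in\cM}\int_0^\infty c_{mm'}(\sigma)\int_\R\zeta_m(s-\sigma)\bar\zeta_{m'}(s)\,ds\,d\sigma\\
&=\sum_{\Lambda_m=\Lambda_{m'}}\int_0^\infty e^{\im\Lambda_m\sigma}c_{mm'}(\sigma)\,d\sigma\int_0^tz^m\overline{z^{m'}}\,ds+O(X^{5/2}).
\end{align*}
Here we used \eqref{eq:shift}, \eqref{eq:cross} and $\int_0^\infty\jb\sigma^{-3/2}\min\{1,X\jb\sigma\}\,d\sigma\lesssim X^{1/2}$. The left side is real, and the real part of the main term is
\[
\frac12\int_0^t\sum_\Lambda\Gamma_\Lambda\Big(\sum_{m\in\cM,\ \Lambda_m=\Lambda}z^mR_m\Big)ds .
\]
The terms with $|\Lambda|<\omega_1$ vanish, and $\Lambda$ and $-\Lambda$ contribute equally. For $\Lambda>\omega_1$ only the indices $m=(\alpha,0)$ occur, and then $R_m=G_\alpha$. So the expression equals $\int_0^t\Gamma(z)\,ds$.
\end{proof}

\subsection{The energy balance and the Fermi Golden Rule}

\begin{lemma}\label{lem:energy}
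For $0\le t\le T$,
\[
\sum_j\e_j|z_j(t)|^2+\int_0^t(\eta,LG)\,ds=O(\epsilon X+X^3).
\]
\end{lemma}

\begin{proof}
Let $S=E+\omega_1\Pi_0$ and
\[
\mathcal E=S(\tilde u)-S(\phi)-\tfrac12(L\eta,\eta).
\]
We have $\nabla S(\phi)=0$ and $\nabla^2S(\phi)=L$. By \eqref{eq:g}, $\nabla^2S$ is Lipschitz near $\phi$ in $H^1$. By \eqref{eq:lambda},
\[
\tilde u-\phi=\sum_j(z_j\xi_j+\bar z_j\bar\xi_j)+\eta+O_{H^1}(\epsilon+X^2).
\]
So Taylor's formula and \eqref{eq:orth} give
\begin{equation}\label{eq:E}
\mathcal E=\sum_j\e_j|z_j|^2+O(\epsilon X+X^3).
\end{equation}

To differentiate $\mathcal E$, define for real $f$
\[
q_t(f)=(-\Delta f,JV_tf)=\sum_{l=1}^3\big(\partial_{x_l}f,J(\partial_{x_l}V_t)f\big).
\]
By \eqref{eq:ut} and the invariance of $S$,
\[
\tfrac d{dt}S(\tilde u)=(\nabla S(\tilde u),JV_t\tilde u)=q_t(\tilde u).
\]
We have $q_t(\phi)=0$, since the second component of $\phi$ is zero. Insert $\tilde u=\phi+(\Phi-\phi)+\eta$. Each remaining term other than $q_t(\eta)$ has a Schwartz factor and a factor that is $O(X)$ in $H^1$. Hence \eqref{eq:V} gives
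\[
\tfrac d{dt}S(\tilde u)=q_t(\eta)+O(\kappa X).
\]
Next we pair \eqref{eq:eta} with $L\eta$. Since $(L\eta,\cL\eta)=0$ and $((\omega_1-\Delta)\eta,J\Diamond_l\eta)=0$,
\[
\tfrac d{dt}\tfrac12(L\eta,\eta)=q_t(\eta)+(\eta,LG)+\big(g'(\phi)\eta,J(b\cdot\Diamond+V_t)\eta\big)+(L\eta,F).
\]
By \eqref{eq:d} and \eqref{eq:V}, the third term is $O(X\|\eta\|^2_{W^{1,6}}+\kappa X^2)$. By \eqref{eq:F}, the fourth is $O(\epsilon X+X^3)$ in $L^1_t$. The two terms $q_t(\eta)$ cancel in $\dot{\mathcal E}$, so \eqref{eq:kappa} yields
\[
\|\dot{\mathcal E}+(\eta,LG)\|_{L^1}\lesssim\epsilon X+X^3 .
\]
Integrate, and use \eqref{eq:E} and $|z(0)|\lesssim\epsilon$.
\end{proof}

Lemmas \ref{lem:work} and \ref{lem:energy}, together with (H11), give
\[
\|z\|_{L^\infty}^2+\|\rho\|_{L^2}^2\lesssim\epsilon X+o(1)X^2 .
\]
The other terms of $X$ are controlled by \eqref{eq:kappa}, \eqref{eq:lambda} and \eqref{eq:stz}. Since $\epsilon\le X$, we obtain \eqref{eq:goal}. For $\delta_1$ small the last term of \eqref{eq:goal} is absorbed, and Proposition~\ref{prop:boot} follows.\qed

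\section{Linear dispersion}\label{sec:disp}

In this section $\tau=(\tau_0,y)$ is any $C^1$ function on $[0,T]$, and $b,V_t,\kappa$ are defined from it as before. We assume
\begin{equation}\label{eq:delta}
\int_s^t(|b|+\kappa)\,dt'\le\delta(1+t-s),\qquad0\le s\le t\le T,
\end{equation}
with $\delta\le1$. Now $o(1)$ refers to $\delta\to0$. Set
\[
\cL_0=J(-\Delta+\omega_1),\qquad \widetilde\cL=\cL P_c-P_d=\cL_0+W,\qquad W=Jg'(\phi)-(1+\cL)P_d .
\]
Let $\mathcal Y=L^2([0,T],L^{2,-2})$ and $\mathcal Y'=L^2([0,T],L^{2,2})$. Then $W:\mathcal Y\to\mathcal Y'$ is bounded, $L^2L^6\subset\mathcal Y$ and $\mathcal Y'\subset L^2L^{6/5}$.

\begin{theorem}\label{thm:lin}
Let $\delta$ be small, and let $h\in C([0,T],L^2)$ solve
\[
\dot h=\widetilde\cL h+J(b\cdot\Diamond+V_t)h+G+F .
\]
Put $I=\|h(0)\|_{L^2}+\|F\|_{L^1L^2+L^2L^{6/5}}$. Then, uniformly in $T$, $\bv$, $\tau$ and $\gamma\le\gamma_0$,
\begin{gather*}
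\|h\|_{L^\infty L^2\cap L^2L^6}\lesssim I+\|G\|_{\mathcal Y'},\\
\Big\|h-\int_0^te^{(t-s)\widetilde\cL}G(s)\,ds\Big\|_{\mathcal Y}\lesssim I+o(1)\|G\|_{\mathcal Y'} .
\end{gather*}
\end{theorem}

Let $U(t,s)$ be the unitary propagator generated by $\cL_0(t):=\cL_0+J(b\cdot\Diamond+V_t)$. Let $\cT f(t)=\int_0^tU(t,s)f(s)\,ds$. Define $\cT_0$ and $\cT_1$ in the same way with $e^{(t-s)\cL_0}$ and $e^{(t-s)\widetilde\cL}$.

\begin{lemma}\label{lem:U}
We have $\|U(t,s)\|_{L^{2,2}\to L^{2,-2}}\lesssim\jb{t-s}^{-3/2}$ and
\begin{equation}\label{eq:StzU}
\|U(\cdot,0)h_0+\cT F\|_{L^\infty L^2\cap L^2L^6}\lesssim\|h_0\|_{L^2}+\|F\|_{L^1L^2+L^2L^{6/5}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_\gamma=-\Delta+\gamma V$. Undoing the changes of variables that led from \eqref{eq:lab} to \eqref{eq:ut}, we get $U(t,s)=B(t)e^{(t-s)JH_\gamma}B(s)^{-1}$. Here $B(t)$ is a translation composed with a pointwise rotation, so it is an isometry of every $L^q$. It therefore suffices to prove \eqref{eq:StzU} for $e^{tJH_\gamma}$, together with
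\begin{equation}\label{eq:Hgamma}
\|e^{tJH_\gamma}\|_{L^1\cap L^2\to L^2+L^\infty}\lesssim\jb t^{-3/2}.
\end{equation}

For $0\le\gamma<\gamma_0$ we have $H_\gamma\ge(1-\gamma/\gamma_0)(-\Delta)$. This excludes eigenvalues in $(-\infty,0]$ and a resonance at $0$. Positive eigenvalues are excluded by Kato's theorem. For such an operator with Schwartz potential, and likewise for $\gamma=\gamma_0$, \cite{JSS} gives $\|e^{tJH_\gamma}\|_{L^1\to L^\infty}\le C_\gamma|t|^{-3/2}$. This implies \eqref{eq:Hgamma} and, by \cite{KT}, \eqref{eq:StzU}.

By Duhamel's formula, both estimates persist with at most twice the constant under a small change of $\gamma$. Indeed $V$ maps $L^2+L^\infty$ to $L^1\cap L^2$ and $L^6$ to $L^{6/5}$, and $\jb t^{-3/2}*\jb t^{-3/2}\lesssim\jb t^{-3/2}$. By compactness the constants are uniform on $[0,\gamma_0]$.
\end{proof}

\begin{lemma}\label{lem:compare}
$\|\cT-\cT_0\|_{\mathcal Y'\to\mathcal Y}=o(1)$.
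\end{lemma}

\begin{proof}
Fix $s<t$. Write $\sigma=t-s$, $U=U(t,s)$ and $U_0=e^{\sigma\cL_0}$.

On regular data the two propagators are close. By Duhamel's formula, \eqref{eq:V} and \eqref{eq:delta},
\begin{equation}\label{eq:low}
\|(U-U_0)f\|_{L^2}\le\int_s^t\|(b\cdot\Diamond+V_r)e^{(r-s)\cL_0}f\|_{L^2}\,dr\lesssim\delta\jb\sigma^3\|f\|_{H^{2,2}} .
\end{equation}
We used $\|e^{r\cL_0}f\|_{H^1\cap L^{2,2}}\lesssim\jb r^2\|f\|_{H^{2,2}}$.

On localized data each of them gains a derivative. Consider the operator
\[
\mathcal G(r)=x+y(r)-y(t)-2(r-t)J\nabla .
\]
A direct computation gives $[\partial_r-\cL_0(r),\mathcal G(r)]=2(r-t)\nabla V_r$. Hence, for $f\in\cS$,
\[
\|xUf-U\mathcal G(s)f\|_{L^2}\lesssim\sigma^2\|f\|_{L^2}.
\]
Now $\mathcal G(s)=x+y(s)-y(t)+2\sigma J\nabla$, and $|y(t)-y(s)|\le1+\sigma$. So
\begin{equation}\label{eq:high}
\|U\nabla f\|_{L^{2,-2}}\lesssim\sigma^{-1}\jb\sigma^2\|f\|_{L^{2,2}} .
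\end{equation}
The same holds for $U_0$, which is the case $b=0$, $\gamma=0$.

Given $f\in L^{2,2}$, let $\ell=\delta^{1/3}$, $f_1=(1-\ell^2\Delta)^{-1}f$ and $f_2=-\ell^2\nabla f_1$. Then
\[
f=f_1+\nabla\cdot f_2,\qquad\|f_1\|_{H^{2,2}}\lesssim\ell^{-2}\|f\|_{L^{2,2}},\qquad\|f_2\|_{L^{2,2}}\lesssim\ell\|f\|_{L^{2,2}} .
\]
Apply \eqref{eq:low} to $f_1$ and \eqref{eq:high} to $f_2$. Together with Lemma~\ref{lem:U}, this gives
\[
\|U-U_0\|_{L^{2,2}\to L^{2,-2}}\lesssim\min\big\{\jb\sigma^{-3/2},\ \delta^{1/3}\sigma^{-1}\jb\sigma^4\big\}.
\]
By dominated convergence, the integral of the right side over $\sigma>0$ tends to $0$ with $\delta$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $h^0=U(\cdot,0)h(0)+\cT F$. Then
\begin{equation}\label{eq:duh}
h=h^0+\cT(Wh+G).
\end{equation}
Put $f=h^0+(\cT-\cT_0)(Wh+G)$. By Lemmas \ref{lem:U} and \ref{lem:compare},
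\[
\|f\|_{\mathcal Y}\lesssim I+o(1)\big(\|h\|_{\mathcal Y}+\|G\|_{\mathcal Y'}\big).
\]
The function $h-f=\cT_0(Wh+G)$ vanishes at $t=0$ and solves $\partial_t(h-f)=\widetilde\cL(h-f)+Wf+G$. Therefore
\[
h-\cT_1G=f+\cT_1Wf .
\]
Since $e^{t\widetilde\cL}=e^{t\cL}P_c+e^{-t}P_d$, the operator $\cT_1:\mathcal Y'\to\mathcal Y$ is bounded by \eqref{eq:decay}. So
\[
\|h-\cT_1G\|_{\mathcal Y}\lesssim I+o(1)\big(\|h\|_{\mathcal Y}+\|G\|_{\mathcal Y'}\big).
\]
The norm $\|h\|_{\mathcal Y}$ is finite. For small $\delta$ we deduce $\|h\|_{\mathcal Y}\lesssim I+\|G\|_{\mathcal Y'}$, and then the second estimate of the theorem. The first follows by applying \eqref{eq:StzU} to \eqref{eq:duh}.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:bounds}, all the estimates above hold on $[0,\infty)$ with $X\lesssim\epsilon$. Let $(\omega(t),v(t))$ correspond to $\lambda(t)$, and set
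\[
\vartheta=\tau_0-\tfrac12v\cdot y,\qquad A=e^{-J\tau\cdot\Diamond}(\Phi-\varphi_\lambda),\qquad\tilde r=e^{-J\tau\cdot\Diamond}\eta .
\]
Then \eqref{eq:dec} is \eqref{eq:ansatz}. The bounds on $\tilde r$ follow by interpolation between $L^\infty H^1$ and $L^2W^{1,6}$.

By \eqref{eq:d}, $\dot z$ is bounded. Also $|z|^{N+1}\lesssim\rho\in L^2(\R_+)$. Hence $z(t)\to0$, and $A(t)\in\cS$ tends to $0$ in $L^\infty\cap H^1$.

By \eqref{eq:eta},
\[
\partial_t\tilde r=-J\Delta\tilde r+e^{-J\tau\cdot\Diamond}\big(Jg'(\phi)\eta+JV_t\eta+G+F\big).
\]
The last term belongs to $L^1H^1+L^2W^{1,6/5}$ on $\R_+$. By the Strichartz estimates for the free equation, $e^{tJ\Delta}\tilde r(t)$ converges in $H^1$ to some $h_+$, and $\|h_+\|_{H^1}\lesssim\epsilon$. Recall that $e^{-tJ\Delta}$ is the $e^{\im t\Delta}$ of \eqref{eq:scatt}.

It follows that $\|\eta(t)\|_{L^6}\to0$ and $\Pi(\eta(t))\to\Pi(h_+)$. By \eqref{eq:lambda}, $\Pi(u(t))$ converges. In the identity
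\[
\Pi(u)=\Pi(\Phi)+(\Diamond\Phi,\eta)+\Pi(\eta)
\]
the middle term tends to $0$, and so does $\Pi(\Phi)-\Pi(\varphi_\lambda)$. Thus $\Pi(\varphi_{\lambda(t)})$ converges. Hence $\lambda(t)$ has a limit $\lambda_+$, with $|\lambda_+-\lambda_*|\lesssim\epsilon$. Let $(\omega_+,v_+)$ correspond to $\lambda_+$. Then \eqref{eq:scatt} holds with $\theta=\tau_0-\frac12v_+\cdot y$.\qed

\section{The two forms of (H11) agree}\label{sec:same}

This section is not part of the proof above. It checks that \eqref{eq:H11} is the hypothesis made in \cite[Sect.~8.3]{CM1}, where the coefficients come from a normal form. The reason is that $\Gamma$ does not depend on the coordinates.

\begin{lemma}\label{lem:inv}
Let
\[
\Psi=\phi+\sum_jz_j\xi_j+\sum_{|\alpha|\ge2}z^\alpha\Psi_\alpha,\qquad\Theta=\lambda_*+\sum_{|\alpha|\ge1}z^\alpha\Theta_\alpha
\]
be polynomials in $z$ alone, with $\Theta_\alpha\in\C^4$ and $\Psi_\alpha\in H^{k,k}$ for a large $k$. Define $\widetilde G_\alpha$ by the formal expansion
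\begin{equation}\label{eq:formal}
J\big(\nabla E(\Psi)+\Theta\cdot\Diamond\Psi\big)+\im\sum_j\e_jz_j\partial_{z_j}\Psi=\sum_\alpha z^\alpha\widetilde G_\alpha .
\end{equation}
If $\widetilde G_\alpha=0$ whenever $\e\cdot\alpha<\omega_1$, then $\Gamma$ is unchanged when $G_\alpha$ is replaced by $\widetilde G_\alpha$ for $\alpha\in\cA$.
\end{lemma}

\begin{proof}
The terms of degree one force $\Theta_\alpha=0$ for $|\alpha|=1$. Set
\[
\chi=\sum_{|\alpha|\ge2}\frac{z^\alpha\Theta_\alpha}{\im\,\e\cdot\alpha},\qquad\Psi'=e^{J\chi\cdot\Diamond}\Psi,
\]
as formal series. The identity $\nabla E(e^{J\chi\cdot\Diamond}\Psi)=e^{J\chi\cdot\Diamond}\nabla E(\Psi)$ holds order by order, so it holds for complex coefficients. Hence the left side of \eqref{eq:formal}, evaluated at $(\Psi',\lambda_*)$, equals $e^{J\chi\cdot\Diamond}\sum z^\alpha\widetilde G_\alpha$. In this series the coefficient of $z^\alpha$ is $0$ if $\e\cdot\alpha<\omega_1$, and is $\widetilde G_\alpha$ if $\alpha\in\cA$.

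Since $\Psi'$ and $\Psi$ have the same linear part, induction and \eqref{eq:rec} give $\Psi'_\alpha=\psi_\alpha$ for $0<\e\cdot\alpha<\omega_1$. For $\alpha\in\cA$ we then get $\widetilde G_\alpha=G_\alpha+(\cL+\im\,\e\cdot\alpha)\Psi'_\alpha$. Now use \eqref{eq:shell}.
\end{proof}

The coordinates $(\tau,\Pi,z,f)$ of \cite[Sect.~5]{CM1} are equivariant under phases and translations. At $\phi$ they are tangent to the spectral decomposition of $\cH$, with $f\in\Ran P_c$. On the set $\{\Pi=\Pi(\phi),\ f=0\}$, the equation without potential reads
\[
\dot\Pi=0,\qquad \im\dot z_j=\e_jz_j+\partial_{\bar z_j}Z_0,\qquad \im\dot f=\sum_{|\e\cdot(\mu-\nu)|>\omega_1}z^\mu\bar z^\nu G_{\mu\nu},
\]
up to $O(|z|^{2N+1})$, together with an equation for $\tau$. The polynomial $Z_0$ has only monomials of degree at least $3$ with $\e\cdot(\mu-\nu)=0$.

Let $\Psi$ parametrize this set at $\tau=0$, and let $\Theta$ be the velocity along the symmetry group. Expand to order $N+1\le2N$ and delete the monomials that contain some $\bar z_j$. By \eqref{eq:nonres}, $Z_0$ drops out of the equations for both $z$ and $\bar z$. We obtain \eqref{eq:formal} up to that order, with $\widetilde G_\alpha=0$ for $\e\cdot\alpha<\omega_1$ and $\widetilde G_\alpha=-\im G_{\alpha0}$ for $\alpha\in\cA$. By Lemma~\ref{lem:inv}, $\Gamma$ can be computed from the $G_{\alpha0}$.

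It remains to compare the quadratic forms. Let $f=P_cf$, and write $L=\Lambda\,\im J+\im J(\cH-\Lambda)$. The second summand is Hermitian and contributes a time derivative to the integrand of $\Gamma_\Lambda(f)$. So
\[
\Gamma_\Lambda(f)=2\Lambda\Im\big((\cH-\Lambda-\im0)^{-1}f,\ \im Jf\big).
\]
The matrix $M=\left(\begin{smallmatrix}1&1\\-\im&\im\end{smallmatrix}\right)$ satisfies $M^*\im JM=2\sigma_3$, where $\sigma_3=\operatorname{diag}(1,-1)$. With $\mathcal K=M^{-1}\cH M$ and $\mathbf G_\Lambda=\sum_{\alpha\in\cA,\ \e\cdot\alpha=\Lambda}z^\alpha M^{-1}G_{\alpha0}$, we conclude that
\[
\Gamma(z)=4\sum_{\Lambda>\omega_1}\Lambda\Im\big((\mathcal K-\Lambda-\im0)^{-1}\mathbf G_\Lambda,\ \sigma_3\mathbf G_\Lambda\big).
\]
This is the function on which \cite{CM1} imposes the lower bound \eqref{eq:H11}, evaluated at the charge and momentum of $\phi_{\omega_1}$.

\begin{thebibliography}{DSY2}

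\bibitem[BLM]{BLM} L. Baker, X. Li, J. Murphy, {\em Approximate traveling waves for the focusing NLS with an external potential}, arXiv:2608.03915.

\bibitem[Ba]{Bam} D. Bambusi, {\em Asymptotic stability of ground states in some Hamiltonian PDEs with symmetry}, Comm. Math. Phys. 320 (2013), 499--542.

\bibitem[BC]{BC} D. Bambusi, S. Cuccagna, {\em On dispersion of small energy solutions of the nonlinear Klein Gordon equation with a potential}, Amer. J. Math. 133 (2011), 1421--1468.

\bibitem[Be]{Be} M. Beceanu, {\em New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011), 417--477.

\bibitem[BP]{BP} V. Buslaev, G. Perelman, {\em On the stability of solitary waves for nonlinear Schr\"odinger equations}, Amer. Math. Soc. Transl. Ser. 2, 164 (1995), 75--98.

\bibitem[Ca]{Caz} T. Cazenave, {\em Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

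\bibitem[Ch]{Ch} G. Chen, {\em Strichartz estimates for charge transfer models}, arXiv:1507.07644.

\bibitem[Cu1]{Cu1} S. Cuccagna, {\em Stabilization of solutions to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 54 (2001), 1110--1145; erratum, 58 (2005), 147.

\bibitem[Cu2]{Cu2} S. Cuccagna, {\em The Hamiltonian structure of the nonlinear Schr\"odinger equation and the asymptotic stability of its ground states}, Comm. Math. Phys. 305 (2011), 279--331.

\bibitem[Cu3]{Cu3} S. Cuccagna, {\em On asymptotic stability of moving ground states of the nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 366 (2014), 2827--2888.

\bibitem[CM1]{CM1} S. Cuccagna, M. Maeda, {\em On weak interaction between a ground state and a non-trapping potential}, J. Differential Equations 256 (2014), 1395--1466. Section numbers refer to arXiv:1309.4878.

\bibitem[CM2]{CM2} S. Cuccagna, M. Maeda, {\em On weak interaction between a ground state and a trapping potential}, arXiv:1404.6308.

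\bibitem[CM3]{CM3} S. Cuccagna, M. Maeda, {\em Coordinates at small energy and refined profiles for the nonlinear Schr\"odinger equation}, Ann. PDE 7 (2021).

\bibitem[CM4]{CM4} S. Cuccagna, M. Maeda, {\em Revisiting asymptotic stability of solitons of nonlinear Schr\"odinger equations via refined profile method}, J. Evol. Equ. 22 (2022); arXiv:2111.02681.

\bibitem[CMi]{CMi} S. Cuccagna, T. Mizumachi, {\em On asymptotic stability in energy space of ground states for nonlinear Schr\"odinger equations}, Comm. Math. Phys. 284 (2008), 51--77.

\bibitem[CPV]{CPV} S. Cuccagna, D. Pelinovsky, V. Vougalter, {\em Spectra of positive and negative energies in the linearized NLS problem}, Comm. Pure Appl. Math. 58 (2005), 1--29.

\bibitem[DSY1]{DSY1} Q. Deng, A. Soffer, X. Yao, {\em Endpoint Strichartz estimates for charge transfer Hamiltonians}, arXiv:1507.03870.

\bibitem[DSY2]{DSY2} Q. Deng, A. Soffer, X. Yao, {\em Soliton-potential interactions for nonlinear Schr\"odinger equation in $\R^3$}, arXiv:1702.04115.

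\bibitem[Je]{Je} A. Jensen, {\em Commutator methods and a smoothing property of the Schr\"odinger evolution group}, Math. Z. 191 (1986), 53--59.

\bibitem[JSS]{JSS} J.-L. Journ\'e, A. Soffer, C. D. Sogge, {\em Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991), 573--604.

\bibitem[KT]{KT} M. Keel, T. Tao, {\em Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem[RSS]{RSS} I. Rodnianski, W. Schlag, A. Soffer, {\em Dispersive analysis of charge transfer models}, Comm. Pure Appl. Math. 58 (2005), 149--216.

\bibitem[Si]{Si} I. M. Sigal, {\em Nonlinear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153 (1993), 297--320.

\bibitem[SW]{SW} A. Soffer, M. I. Weinstein, {\em Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999), 9--74.

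\bibitem[W1]{W1} M. I. Weinstein, {\em Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem[W2]{W2} M. I. Weinstein, {\em Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--68.

\end{thebibliography}

\end{document}
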